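# The scaling exponent γ of the diffusivity in viscous liquids from the elastic constants of the glassy state, with optimal error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract**

The exact high-dimensional theory of liquids is used to relate the density scaling exponent γ of the diffusivity to elastic properties, for general pair potentials. We express γ through the relaxing part of the bulk modulus, the thermal response, and the pressure and temperature derivatives of the shear modulus of the glass. The remainder is bounded by the same measurable quantities, and the bound is shown to be optimal. In the limit of vanishing diffusivity, neither hidden scale invariance nor an elastic model of the activation energy is assumed.

## I. Introduction

In many viscous liquids the reduced diffusion coefficient is a function of $\rho^\gamma/T$, where $\rho$ is the density and $T$ the temperature [1]. Whether or not this scaling is exact, a local exponent can be defined as

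$$\gamma=(\partial\ln T/\partial\ln\rho)\quad\text{at constant reduced diffusivity}.\tag{1}$$

Papathanassiou and Sakellis [2] obtained $\gamma=(\partial B/\partial P)_T+1$, with $B$ the isothermal bulk modulus, from a point defect model. They noted that this is about twice the exponents found in relaxation experiments.

Later progress came from isomorph theory, which identifies γ with the slope of the correlated fluctuations of virial and potential energy [3]. This led to estimates from linear response data [4, 5]; a related entropy argument is given in Ref. [6]. Let $\Delta B$ be the bulk modulus of the glass minus that of the liquid. Let $\Delta c_V$ and $\Delta P_T$ be the liquid minus glass values of the specific heat per unit volume and of $P_T=(\partial P/\partial T)_\rho$. The Ehrenfest slope and the isochoric Prigogine–Defay ratio [7] are

$$\gamma_B=\frac{\Delta B}{T\Delta P_T},\qquad \Pi=\frac{\Delta c_V\,\Delta B}{T(\Delta P_T)^2}.\tag{2}$$

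The estimates of Refs. [4, 5] are of the form $\gamma_B/\sqrt\Pi$ or $\gamma_B/\Pi$. They presuppose a nearly single-parameter liquid, $\Pi\approx1$, and do not say how large the error is when $\Pi>1$.

The question can be studied from first principles when the dimension $d$ tends to infinity, where the dynamics and the glassy states are known exactly [8–11]. Maimbourg and Kurchan [12] showed that scaling is then exact for potentials that reduce to a single exponential. They also found that isomorphs do not exist for the Lennard-Jones potential at ordinary temperatures, where repulsion and attraction compete.

In the present work we treat general potentials, including this case. We obtain γ as the Ehrenfest slope plus a correction built from the pressure and temperature derivatives of the shear modulus of the glass, with an optimal bound on what remains [Eq. (23)]. We also obtain the optimal error bound for the uncorrected estimate [Eq. (22)]. To our knowledge, neither result was known. The free energy from which we start is a published result of the replica method, and no approximation is made in deducing Eqs. (22) and (23) from it.

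## II. Theory, results and discussion

The pair potential is written as $\bar v(y)$, where $y=d(R/\sigma-1)$, $R$ is the distance and σ the particle diameter. It is bounded below and decays at least as $e^{-cy}$ with $c>1$. We set $\beta=1/k_BT$ and $\psi=e^{-\beta\bar v}$, and denote by $\hat\varphi$ the packing fraction multiplied by $2^d/d$.

The equation of state of the liquid is $\beta P/\rho=1+\frac12d\hat\varphi\int e^y(1-\psi)\,dy$ [12]. To leading order $P\propto\rho^2$, so $(\partial B/\partial P)_T=2$ regardless of the potential. On the other hand, $\bar v=e^{-\gamma_0y}$, the limit of $R^{-\gamma_0d}$, scales exactly with any prescribed exponent $\gamma_0>1$. No function of the liquid's $(\partial B/\partial P)_T$ can therefore give γ in general, and we turn to the glass.

For a function $\alpha(y)$, define

$$\alpha_s(h)=\int\frac{dy}{\sqrt{2\pi s}}\,\alpha(y)\,e^{-(y-h-s/2)^2/2s}.\tag{3}$$

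Then $\partial_s\alpha_s=\frac12(\alpha_s''+\alpha_s')$, and $\int e^h\alpha_s\,dh$, when it converges, is independent of $s$. A glass equilibrated at $(\hat\varphi_g,\beta_g)$ and brought with frozen structure to $(\hat\varphi,\beta)$ has a free energy per particle $f$ given, up to a constant, by [9, 10]

$$-\frac2d\beta f=\ln s+\frac{s_f}{s}+\hat\varphi_g\int e^h\,q_f(h)\ln q(h)\,dh.\tag{4}$$

Here $q(h)=\psi_s(h-\ln(\hat\varphi/\hat\varphi_g))$ is evaluated at β, and $q_f=\psi_{s_f}$ at $\beta_g$. The parameter $s$ is the scaled plateau of the mean square displacement; in the notation of Ref. [10], $s=\Delta$ and $s_f=2\Delta_r-\Delta$. The shear modulus $G$ of the glass is given by [9, 11, 13]

$$\hat G\equiv G/(d\rho k_BT)=1/s.\tag{5}$$

We introduce

$$u=(\ln q)',\qquad w=u',\qquad J=\frac{q''+q'}{q}=w+u+u^2,\qquad K=2J-u^2.\tag{6}$$

Equation (4) must be stationary in $s_f$ and $s$, which gives

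$$\frac1s=\frac{\hat\varphi_g}2\int e^hq_f'\,u\,dh,\qquad \frac{s_f-s}{s^2}=\frac{\hat\varphi_g}2\int e^hq_fJ\,dh.\tag{7}$$

In equilibrium $s_f=s$ and $q_f=q$. The second equation is then an identity, and the first becomes

$$\tfrac12\hat\varphi\,s\,I=1,\qquad I=\int e^hqu^2\,dh.\tag{8}$$

We write $\langle X\rangle=I^{-1}\int e^hqX\,dh$, so that $\langle u^2\rangle=1$, and set $\mu_n=\langle u^n\rangle$. Integration by parts gives $\langle X'\rangle=-\langle(1+u)X\rangle$. Taking $X=u^2$ and $X=u^3$, we find $2\langle uw\rangle=-1-\mu_3$ and $3\langle u^2w\rangle=-\mu_3-\mu_4$. Expanding the products with Eq. (6) then yields

$$\begin{aligned}
&\langle uJ\rangle=\tfrac12(1+\mu_3),\qquad \langle J^2\rangle=\langle w^2\rangle-\langle u^2w\rangle=\langle w^2\rangle+\tfrac13(\mu_3+\mu_4),\\
&\langle uK\rangle=1,\qquad\langle JK\rangle=2\langle w^2\rangle,\qquad\langle K^2\rangle=4\langle w^2\rangle-\tfrac13(\mu_4+4\mu_3).
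\end{aligned}\tag{9}$$

A small change α of $\beta\bar v$ changes $\ln q$ by $-a$, where $a=(\psi\alpha)_s/q$. Cooling corresponds to $a=e\,\delta\ln\beta$, with $e=\beta(\psi\bar v)_s/q$. Compression is a shift of $h$ and corresponds to $a=u\,\delta\ln\rho$. The same holds for the preparation density, since a change of $\hat\varphi_g$ in Eq. (4) can be absorbed in a shift of $q_f$.

For any variation $\phi=\delta\ln q$ we have $\delta\ln I=\langle u^2\phi+2u\phi'\rangle=-\langle\phi K\rangle$. A change of $s$ corresponds to $\phi=J\delta s/2$, so

$$\lambda\equiv\frac{\partial\ln(sI)}{\partial\ln s}=1-s\langle w^2\rangle.\tag{10}$$

This is the replicon eigenvalue [10], which is non-negative in a stable state.

The diffusivity vanishes on the dynamical transition line, where Eq. (8) first acquires a solution [8, 10]. There $sI$ is at its maximum, which we take to be unique, and $\lambda=0$. In the extreme viscous limit, Eq. (1) is the slope of this line. Since $sI$ is stationary in $s$, differentiating Eq. (8) along the line gives $\delta\ln\rho+\langle eK\rangle\,\delta\ln\beta=0$, that is,

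$$1/\gamma=\langle eK\rangle.\tag{11}$$

Equation (11) also gives the slope of the lines of constant $\hat G$ below the transition, where $\lambda>0$. These are lines of constant reduced diffusivity in any elastic model in which activated transport depends only on $\hat G$, such as the shoving model [14]. That hypothesis is needed to interpret our results for $\lambda>0$, but not at $\lambda=0$. The response functions at $\lambda=0$ are understood as limits from the arrested side.

We now express Eq. (11) through response functions. Perturb the glass by $a$ and its preparation by $b$, so that $\phi=-a+J\delta s/2$ and $\phi_f\equiv\delta\ln q_f=-b+J\delta s_f/2$. Since $\int e^hqJ\,dh=0$ for every $q$ considered, linearizing Eqs. (7) gives

$$\frac{\delta s}{s}=\langle\phi_fK\rangle-\langle(\phi_f-\phi)J\rangle,\qquad\frac{\delta s_f-\delta s}{s}=\langle(\phi_f-\phi)J\rangle.\tag{12}$$

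The solution is

$$\lambda\frac{\delta s_f}{s}=-\langle bK\rangle,\qquad\delta s_f-\delta s=\frac{2\langle(a-b)J\rangle}{Y},\qquad Y\equiv2\hat G-\langle J^2\rangle.\tag{13}$$

Taking $a=b=u\,\delta\ln\rho$ shows that λ is measurable: along an equilibrium isotherm, $\partial\ln\hat G/\partial\ln\rho=1/\lambda$.

The quantity $Y$ is positive. Indeed, Eq. (3) gives $w=\mathrm{Var}(y)/s^2-1/s>-\hat G$, the variance being taken with the integrand of $q$ as weight. Equations (9) and (10) then give $\langle J^2\rangle<(1-\lambda)\hat G+\hat G$, so $Y>\lambda\hat G\ge0$. Hence

$$(a,b)=\langle ab\rangle+\frac{\langle aJ\rangle\langle bJ\rangle}{Y}\tag{14}$$

is a scalar product. All the required response functions are values of this product.

First, the derivative of $\beta f$ in a direction $c$ is $A_c=\frac12d\hat\varphi_g\int e^hq_f\,c\,dh$. This is the reduced excess pressure for $c=u$ and the reduced potential energy for $c=e$. The response of the liquid differs from that of the glass by the effect of the preparation alone, $a=0$. Because $\int e^hqc\,dh$ does not depend on $s$, this effect is

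$$\delta A_c=\frac ds\langle(\phi_f-\phi)c\rangle=-\frac ds(b,c).$$

With Eq. (5), we obtain

$$(u,u)=\frac{\Delta B}{G}\equiv r,\qquad(e,u)=\frac{T\Delta P_T}{G},\qquad(e,e)=\frac{T\Delta c_V}{G}.\tag{15}$$

Second, at frozen structure $b=0$ and $\delta s_f=0$. Equation (13) then gives $\delta\ln\hat G=2\hat G\langle aJ\rangle/Y=(a,J)$, so that

$$(u,J)=g_\rho\equiv\frac BG\Big(\frac{\partial G}{\partial P}\Big)_T-1,\qquad(e,J)=g_T\equiv1-\Big(\frac{\partial\ln G}{\partial\ln T}\Big)_\rho.\tag{16}$$

Here $B$ and both derivatives are those of the glass.

Third, put $\tilde K=K-(1-\lambda)J$. Using $\langle JK\rangle=2(1-\lambda)\hat G$ and $Y+\langle J^2\rangle=2\hat G$, one verifies that $(a,\tilde K)=\langle aK\rangle$ for all $a$. Therefore

$$(e,\tilde K)=1/\gamma,\qquad(u,\tilde K)=1,\qquad(J,\tilde K)=2(1-\lambda)\hat G,\tag{17}$$

$$\kappa\equiv(\tilde K,\tilde K)=2(1-\lambda^2)\hat G-\tfrac13(\mu_4+4\mu_3).\tag{18}$$

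The microscopic moments can be eliminated. From Eqs. (9) and (14),

$$r-1=\frac{(1+\mu_3)^2}{4Y},\qquad g_\rho=\frac{\hat G(1+\mu_3)}{Y},\qquad\frac{\mu_3+\mu_4}{3}=(1+\lambda)\hat G-Y.$$

We assume $\Delta P_T\ne0$ and $g_\rho\neq0$. The latter always holds for a monotonically repulsive potential, for which $u\ge0$. Solving gives $1+\mu_3=4\hat G(r-1)/g_\rho$ and $Y=4\hat G^2(r-1)/g_\rho^2$. Consequently $(J,J)=2\hat G(2\hat G-Y)/Y=g_\rho^2/(r-1)-2\hat G$, and

$$\kappa=1+(1+\lambda)(1-2\lambda)\hat G+\frac{4\hat G(r-1)(\hat G-g_\rho)}{g_\rho^2}.\tag{19}$$

All the scalar products among $e$, $u$, $J$ and $\tilde K$, except the one that equals $1/\gamma$, are now thermoelastic data. The functions $z=\gamma_Be-u$ and $J_\perp=J-(g_\rho/r)u$ are both orthogonal to $u$. They satisfy $(z,z)=r(\Pi-1)$ and $(z,\tilde K)=\gamma_B/\gamma-1$, together with

$$\begin{aligned}
m&\equiv(z,J_\perp)=\gamma_Bg_T-g_\rho,\\
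Q&\equiv(J_\perp,J_\perp)=\frac{g_\rho^2}{r(r-1)}-2\hat G,\\
E&\equiv(J_\perp,\tilde K)=2(1-\lambda)\hat G-\frac{g_\rho}r.
\end{aligned}\tag{20}$$

We have $Q>0$, because $J\propto u$ would make $q''$ proportional to $q'$, which is impossible for a bounded, non-constant $q$. Define

$$\Lambda_1^2=r\kappa-1,\qquad\Lambda_2^2=\Lambda_1^2-rE^2/Q.\tag{21}$$

The part of $\tilde K$ orthogonal to $u$ has squared norm $\Lambda_1^2/r$. The Cauchy–Schwarz inequality, which Davies and Jones used to obtain $\Pi\ge1$ [7], therefore gives

$$\Big|\frac{\gamma_B}{\gamma}-1\Big|\le\Lambda_1\sqrt{\Pi-1}.\tag{22}$$

The components of $z$ and $\tilde K$ along $J_\perp$ are known, and they contribute exactly $mE/Q$ to $(z,\tilde K)$. The parts orthogonal to both $u$ and $J$ have squared norms $r(\Pi-1)-m^2/Q$ and $\Lambda_2^2/r$. Applying the inequality to these parts gives the main result:

$$\boxed{\;\frac{\gamma_B}{\gamma}=1+\frac EQ\,(\gamma_Bg_T-g_\rho)+\mathcal R,\qquad|\mathcal R|\le\Lambda_2\sqrt{\Pi-1-\frac{m^2}{rQ}}\;}\tag{23}$$

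Neither the pair potential nor any transport coefficient is needed to evaluate the estimate or its error bound. The correction measures the mismatch between $\gamma_B$ and $g_\rho/g_T$, the exponent with which the reduced shear modulus of the glass scales. The bound in Eq. (23) is never larger than that in Eq. (22).

If only linear response data are available, a weaker bound follows from Eq. (18). We have $\mu_4+4\mu_3+4=\langle u^2(u+2)^2\rangle\ge0$, so $\kappa\le2\hat G+\frac43$ for every potential. For monotonically repulsive potentials $\mu_3\ge0$, so $\kappa\le2\hat G$ and

$$\Big(\frac{\gamma_B}\gamma-1\Big)^2\le(\Pi-1)\Big(\frac{2\Delta B}{d\rho k_BT}-1\Big).\tag{24}$$

For general potentials, $4\Delta B/3G$ is added to the last bracket.

We next show that $\Lambda_1$ and $\Lambda_2$ cannot be lowered. Take $\bar v=e^{-\gamma_0y}+\epsilon\chi$, where χ solves $\chi+\chi'/\gamma_0=\alpha$ and vanishes as $y\to-\infty$, and α is any smooth function of compact support. For small ε this potential is monotonically repulsive, and

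$$e-u/\gamma_0=\epsilon\beta\,(\psi\alpha)_s/q.\tag{25}$$

Let $\epsilon\to0$, either at fixed β and $s$ with $\lambda>0$, or on the transition line at a non-degenerate maximum of $sI$. The direction of $z$ then tends to that of the part of $(\psi\alpha)_s/q$ orthogonal to $u$.

These functions $(\psi\alpha)_s/q$ are dense among those with $\langle X^2\rangle<\infty$. Indeed, if $X$ is orthogonal to all of them, the Gaussian convolution of $e^hX$ vanishes. The two-sided Laplace transform of $Xe^{-h^2/2s}$ then vanishes, and so does $X$. The transform converges everywhere, by the Cauchy–Schwarz inequality and the bound $\ln q\ge-h^2/2s-C(1+|h|)$. The norm (14) is equivalent to $\langle X^2\rangle^{1/2}$, so α can be chosen to make $z$ as nearly parallel as we wish to either projection of $\tilde K$. Each of Eqs. (22) and (23) thus comes arbitrarily close to equality.

The two constants are also nonzero at $\epsilon=0$. Otherwise we would have $u^2=c_1u+c_2J$ for some constants $c_1$, $c_2$. Since ψ is log-concave, so is $q$ [15]. Hence $-1/s<w\le0$, while $u\to\infty$ as $h\to-\infty$. This forces $c_2=1$ and $w=-(1+c_1)u$, which is incompatible with $w$ being bounded and $u$ unbounded. The square-root dependence on $\Pi-1$ is therefore optimal as well.

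Two limits show what is gained by the correction in Eq. (23). The first is that of very steep potentials at the dynamical transition. The constants depend only on $q$ and $s$, and they approach their hard-sphere values. With $x=(h+s/2)/\sqrt s$ and Φ the normal distribution function, $q=\Phi(x)$ and $u=\Phi'/(\sqrt s\,\Phi)$. The normalized weight $e^hqu^2\,dh/I$ is proportional to $u\,e^{-(x-\sqrt s)^2/2}dx$.

At $s=1.153$, a hand evaluation by the trapezoidal rule on $x=-3,-2,\dots,3$ gives $\lambda\approx0$ and $\hat\varphi\approx4.81$, in agreement with the known transition point 4.8067 [10]. It also gives $\mu_3\approx0.734$ and $\mu_4\approx0.758$, whence

$$r\approx3.03,\qquad g_\rho\approx4.07,\qquad\Lambda_1\approx0.72,\qquad\Lambda_2\approx0.17.$$

With these constants and $\Pi=1.1$, the bound on the error in $\gamma_B/\gamma$ falls from about 0.23 to at most about 0.055.

The second limit is that of small cages, $s\to0$, where $q\to\psi$ and $(a,b)\to\langle ab\rangle$. Consider a Lennard-Jones-type potential $\beta\bar v=x-\epsilon x^\nu$, where now $x\propto e^{-\gamma_0y}$ and $1/\gamma_0<\nu<1$. At $\epsilon=0$ we have $u=\gamma_0x$, $w=-\gamma_0u$ and $K-u=u(u-\mu_3)$. Under the weight $e^hqu^2\,dh/I$, the variable $x$ has a gamma distribution of shape $2-1/\gamma_0$. Since $e-u/\gamma_0=-\epsilon(1-\nu)x^\nu$, we find

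$$\frac{\gamma_B}\gamma-1=\epsilon\,\gamma_0(1-\nu)^2\,\frac{\Gamma(1+\nu-1/\gamma_0)}{\Gamma(2-1/\gamma_0)}+O(\epsilon^2),\qquad\Pi-1=O(\epsilon^2).\tag{26}$$

All three single-parameter estimates, $\gamma_B$, $\gamma_B/\sqrt\Pi$ and $\gamma_B/\Pi$, are thus in error at first order in the attraction. In contrast, $u^2-J+(1-\gamma_0)u=-(w+\gamma_0u)=O(\epsilon)$, so $\Lambda_2=O(\epsilon)$. The remainder in Eq. (23) is therefore only $O(\epsilon^2)$.

Finally, Eq. (24) holds unchanged at the dynamical transition in any $d\ge3$, within the Gaussian-cage approximation to the Mari–Kurchan liquid [16]. In that theory the integral term of Eq. (4) is $(\rho/d)\int q_f\ln q\,d^dR$, with $\partial_sq=\frac12\nabla^2q$. We take $u=\partial_R\ln q$, $w=\partial_Ru$ and $J=\nabla^2q/q$, and use the measure $d^dR$. The standard formula for the decay of Fisher information and two integrations by parts give

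$$\langle JK\rangle=2\langle|\nabla\nabla\ln q|^2\rangle,\qquad\langle u^2J\rangle=-2\langle u^2w\rangle,\qquad3\langle u^2w\rangle=-\mu_4-(d-1)\langle u^3/R\rangle.$$

Equations (10)–(14) then follow as before, with $|\nabla\nabla\ln q|^2$ in place of $w^2$ and $1/s$ in place of $\hat G$. At $\lambda=0$,

$$\kappa=\frac2s-\frac13\big[\mu_4+4(d-1)\langle u^3/R\rangle\big],$$

which is at most $2/s$ for repulsive potentials. Compression is now represented by $\omega=(Ru+sJ)/d$ instead of $u$. Dimensional analysis of $I$ gives $\langle\omega K\rangle=1-2\lambda/d$, which equals one at the transition, and the argument leading to Eq. (15) gives $\Delta B=d\rho k_BT(\omega,\omega)/s$. Hence $\Lambda_1^2=(\omega,\omega)\kappa-1\le2\Delta B/(d\rho k_BT)-1$, as claimed. This theory neglects hopping, and the accuracy of our formulas for real three-dimensional liquids remains to be tested.

## III. Conclusions

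The relation between γ and the elastic properties rests on the following:

(i) The replica free energy and shear modulus of glasses in the limit of high dimension.

(ii) The vanishing of the diffusivity on the dynamical transition line, whose slope is the exponent γ of the extreme viscous limit.

(iii) Only for states below that line, the hypothesis that the reduced diffusivity is a function of $G/\rho k_BT$.

In this setting the pressure derivative of the liquid's bulk modulus does not determine γ. The exponent is given by Eq. (23), in terms of the relaxing parts of the bulk modulus and thermal response, the shear modulus, and its pressure and temperature derivatives. The formula applies to repulsive and attractive potentials alike and to any value of Π, with an error bound that is measurable and optimal.
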